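\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{The minimal seed size of $\varepsilon$-almost collision-flat universal hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiese and Boche bounded from below the number of seeds of an $\varepsilon$-almost collision-flat universal hash function with $v$ points and $a$ values. We strengthen their bounds and give matching constructions. For every fixed $a\geq2$ and $\gamma>0$, the least number of seeds at $\varepsilon=1/a+v^{-\gamma}$ has order $v^{2\gamma}$, $v^{(1+\gamma)/2}$, $v^{3\gamma/2}$ or $v$, with transitions at $\gamma=1/3$, $1/2$ and $2/3$. The earlier bounds have order $v^{\min\{\gamma,1\}}$. We also prove that their bound for $\varepsilon=1/a$ keeps its sharp leading constant up to $\varepsilon=1/a+v^{-1+o(1)}$, and that for prime powers $a\geq4$ this fails once $\varepsilon-1/a$ has order $v^{-3/4}$. For codes of length $n$ and distance $(1-1/a)(n-j)$, it follows that McEliece's bound $O(nj)$ has the right order in the whole range $n^{1/3}\ll j\ll n^{1/2}$, over every alphabet and along a geometric sequence of lengths. Over prime power alphabets, the leading constants in McEliece's and in Balla's bound are attained.
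\end{abstract}

\section{Introduction}

Consider a function $f:\mc X\times\mc S\to\mc A$ between finite sets, and write $v=\abs{\mc X}$ and $a=\abs{\mc A}$, where $v>a\geq2$. Following Wiese and Boche \cite{WB}, $f$ is an \textit{$\varepsilon$-almost collision-flat universal ($\varepsilon$-ACFU) hash function} if the sets $B_{x,\alpha}=\{s:f(x,s)=\alpha\}$ satisfy
\begin{enumerate}[label=(ACFU\arabic*),leftmargin=*]
\item $\abs{B_{x,\alpha}}=\abs{\mc S}/a$ for all $x$ and $\alpha$,
\item $\abs{B_{x,\alpha}\cap B_{x',\alpha}}\leq\varepsilon\abs{\mc S}/a$ for all $x\neq x'$ and all $\alpha$.
\end{enumerate}
The elements of $\mc X$ are the \textit{points} and those of $\mc S$ the \textit{seeds}. We also use the weaker notion of an \textit{$\varepsilon$-almost universal ($\varepsilon$-AU) hash function} $g:\mc X\times\mc H\to\mc A$. Here, any two distinct points may \textit{collide}, that is, receive the same value, for at most $\varepsilon\abs{\mc H}$ seeds.

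In privacy amplification the seed has to be drawn at random, so one wants to know the least possible size $\sigma(v,a,\varepsilon)$ of the seed set of an $\varepsilon$-ACFU hash function. The application needs $\varepsilon$ close to $1/a$. We therefore write
\[
\varepsilon=\frac1a+\Bigl(1-\frac1a\Bigr)\eta,\qquad\text{and}\qquad E=\frac1\eta\quad\text{if }\eta>0.
\]
In this notation, the main theorem of Wiese and Boche \cite[Theorem 3.4]{WB} reads
\begin{equation}\label{eq:WB}
\sigma\geq1+\frac{(a-1)v}{a+\eta(v-a)}\qquad\text{and}\qquad\sigma\geq\frac a\varepsilon.
\end{equation}
For fixed $a$ and $0<\eta<1$, this is a bound of order $\min\{v,E\}$. To state the improvement, put $t=\ln v/\ln(2E)$ and
\[
\Phi(v,E)=\begin{cases}
v&\text{if }v\leq E^{3/2},\\
E^{3/2}&\text{if }E^{3/2}\leq v\leq E^2,\\
\sqrt{vE}&\text{if }E^2\leq v\leq E^3,\\
tE^2&\text{if }v>E^3.
\end{cases}
\]

\begin{thm}\label{thm:main}
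For every $a\geq2$ there is a constant $C_a$ such that, for all $v>a$ and $1/a<\varepsilon<1$,
\[
\frac1{200}\leq\frac{\sigma(v,a,\varepsilon)}{\Phi(v,E)}\leq
\begin{cases}C_a&\text{if }v\leq E^3,\\ C_a\min\{t,\ln(2E)\}&\text{if }v>E^3.\end{cases}
\]
\end{thm}

The lower bound is uniform in $a$. For fixed $a$, prime power or not, the theorem determines $\sigma$ up to a constant factor whenever $v$ is at most a fixed power of $E$; see Table \ref{table}. In all other cases it leaves a factor $O(\sqrt{\ln v})$, which we have not been able to remove.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
&$0<\gamma\leq\frac13$&$\frac13\leq\gamma\leq\frac12$&$\frac12\leq\gamma\leq\frac23$&$\frac23\leq\gamma\leq1$\\[2pt]\hline
bounds \eqref{eq:WB}&$v^\gamma$&$v^\gamma$&$v^\gamma$&$v^\gamma$\\
order of $\sigma$&$v^{2\gamma}$&$v^{(1+\gamma)/2}$&$v^{3\gamma/2}$&$v$
\end{tabular}
\caption{Orders of magnitude at $\varepsilon=1/a+v^{-\gamma}$ for fixed $a$ and $\gamma$.}\label{table}
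\end{table}

The closest earlier work is in coding theory. An AU hash function with $n$ seeds and $\eta=j/n$ is an $a$-ary code of length $n$ and distance at least $(1-1/a)(n-j)$. McEliece showed that a binary code of this kind has at most $(1+o(1))n(j+2)$ words if $j=o(\sqrt n)$ \cite[Chapter 17]{MS}. For $j=o(n^{1/3})$, Balla \cite{Balla} proved the bound $(2+o(1))(a-1)n$, which settled a conjecture of Tiet\"av\"ainen. Sidel'nikov \cite{Sid} attained McEliece's bound for $j$ of order $n^{1/3}$, and Lin and Niu \cite{LN} recently obtained asymptotically optimal codes at that scale for every prime power $a$. Conlon, Fox, Pham and Zhao \cite{CFPZ} treat $j$ of order $\sqrt n$ and survey the subject.

The lower bound of Theorem \ref{thm:main} comes from adapting the arguments of this literature to ACFU hash functions (Section \ref{sect:general}). Our main contribution is to match it (Section \ref{sect:constr}). To our knowledge, matching constructions were known neither between the scales $n^{1/3}$ and $n^{1/2}$, even for $a=2$, nor at the scale $n^{1/3}$ when $a$ is not a prime power.

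We also study leading constants. At $\varepsilon=1/a$, the first bound in \eqref{eq:WB} is $1+(1-1/a)v$, but it drops to $o(v)$ as soon as $\eta v\to\infty$. Theorem \ref{thm:persist} shows that $(1-1/a-o(1))v$ seeds remain necessary for $\eta\leq v^{-1+o(1)}$. In the other direction, Theorem \ref{thm:pp} shows that for every prime power $a$, the constants which our lower bounds give for AU hash functions in the first three ranges of $\Phi$ are best possible.

\section{Preliminaries on hash functions and character sums}

Deleting points and increasing $\varepsilon$ preserve both the AU and the ACFU property. We write $[\,\cdot\,]$ for the indicator of a statement. All our ACFU hash functions arise from the following lemma.

\begin{lem}[\cite{WB}, Theorem 4.1]\label{lem:ext}
If $\mc A$ is an abelian group and $g:\mc X\times\mc H\to\mc A$ is $\varepsilon$-AU, then its seed extension $\hat g(x;h,\beta)=g(x,h)+\beta$, with seed set $\mc H\times\mc A$, is $\varepsilon$-ACFU.
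\end{lem}

For the lower bounds we pass to unit vectors.

\begin{lem}\label{lem:vectors}
An $\varepsilon$-ACFU hash function yields $v$ unit vectors in $\mathbb R^d$, where $d=\abs{\mc S}-1$, whose pairwise inner products lie in $[-1/(a-1),\eta]$. The same holds for an $\varepsilon$-AU hash function with $d=(a-1)\abs{\mc H}$.
\end{lem}

\begin{proof}
Fix $\alpha$ and put $u_x(s)=(a[s\in B_{x,\alpha}]-1)/\sqrt{(a-1)\abs{\mc S}}$. By (ACFU1), $u_x$ is a unit vector with coordinate sum zero, and
\begin{equation}\label{eq:ip}
\langle u_x,u_{x'}\rangle=\frac{a^2\abs{B_{x,\alpha}\cap B_{x',\alpha}}-\abs{\mc S}}{(a-1)\abs{\mc S}}.
\end{equation}
Now use (ACFU2). For a seed extension, $u_x$ sums to zero on each set $\{h\}\times\mc A$, which gives the second claim.
\end{proof}

We need one case of Weil's bound.

\begin{lem}[\cite{Schmidt}, Chapter II, Theorems 2C$'$ and 2G]\label{lem:Weil}
Let $q$ be an odd prime power, $\Psi$ a nontrivial multiplicative character and $\chi$ any additive character of $\F_q$. Let $P\neq P'$ be monic irreducible polynomials of degree $D\geq2$ over $\F_q$, and let $h$ be a polynomial of degree at most $2$. Then
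\[
\Bigl\lvert\sum_{z\in\F_q}\Psi\bigl(P(z)/P'(z)\bigr)\chi(h(z))\Bigr\rvert\leq(2D+1)\sqrt q.
\]
\end{lem}

Recall also that there are at least $q^D/(2D)$ monic irreducible polynomials of degree $D$ over $\F_q$, and exactly $(q^5-q)/5$ of degree $5$.

\section{Size of the seed set}

Throughout this section, $(u_x)_{x\in\mc X}$ are $v$ unit vectors in $\mathbb R^d$ with pairwise inner products at most $\eta$, and $G$ is their Gram matrix. We put $p_{xy}=\max\{0,-G_{xy}\}$ and $P=(p_{xy})$.

\subsection{General $\varepsilon$}\label{sect:general}

The first inequality below makes Balla's argument \cite{Balla} explicit. The second is a spherical form of the cubic linear programming bound of McEliece and Levenshtein \cite{MS,Lev}.

\begin{lem}\label{lem:sphere}
If $0<\eta<1$, then
\begin{align}
\frac1d&\leq\frac{2+\sqrt\eta}{v}+\eta^{3/2}+\eta^2,\label{eq:A}\\
\frac1d&\leq\frac1v+\eta^2+\sqrt{\Bigl(\eta+\frac1v\Bigr)\Bigl(\eta^3+\frac1v\Bigr)}.\label{eq:B}
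\end{align}
\end{lem}

\begin{proof}
Since $G$ has trace $v$ and rank at most $d$,
\begin{equation}\label{eq:rank}
\frac{v^2}d\leq\sum_{x,y}G_{xy}^2\leq v+\eta^2v^2+\sum_{x,y}p_{xy}^2.
\end{equation}
Moreover $\sum_{x,y}G_{xy}^k=\norm{\sum_xu_x^{\otimes k}}^2\geq0$, so
\begin{equation}\label{eq:odd}
\sum_{x,y}p_{xy}^k\leq v+\eta^kv^2\qquad(k=1,3).
\end{equation}
Inserting $(\sum p_{xy}^2)^2\leq\sum p_{xy}\sum p_{xy}^3$ in \eqref{eq:rank} gives \eqref{eq:B}.

For \eqref{eq:A}, put $R_x=\sum_yp_{xy}$, $T_x=\sum_yp_{xy}^2$ and $w=\sum_yp_{xy}u_y$. Then
\[
T_x^2=\langle u_x,w\rangle^2\leq\norm w^2\leq T_x+\eta R_x^2,
\]
and hence $T_x\leq1+\sqrt\eta R_x$. Sum over $x$ and apply \eqref{eq:odd} with $k=1$ and \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take the vectors of Lemma \ref{lem:vectors}, so that $\abs{\mc S}>d$. By \eqref{eq:A}, $d\geq\frac15\min\{v,E^{3/2}\}$. By \eqref{eq:B},
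\begin{equation}\label{eq:quarter}
d\geq\tfrac14\sqrt{vE}\quad\text{if }E\leq v\leq E^3,\qquad\quad d\geq\tfrac14E^2\quad\text{if }v\geq E^3.
\end{equation}
This settles the case $v\leq E^3$.

For $v>E^3$ we use tensor powers, as Alon does in \cite{Alon}. Let $k$ be the largest odd integer with $E^{3k}\leq v$. As $3k\geq k+2$, we have $k\geq\ln v/(9\ln E)\geq t/9$. The unit vectors $u_x^{\otimes k}$ are symmetric tensors with inner products at most $\eta^k$. Applying \eqref{eq:quarter} to them gives
\[
\frac{E^{2k}}4\leq\binom{d+k-1}k\leq\Bigl(\frac{e(d+k)}k\Bigr)^k.
\]
Thus $d\geq k(E^2/11-1)$. If $E\geq5$, this is at least $kE^2/22\geq tE^2/198$. If $E<5$, note that the sets $B_{x,\alpha}$ with fixed $\alpha$ are distinct because $\varepsilon<1$. Hence $\abs{\mc S}\geq\log_2v\geq t\geq tE^2/25$.
\end{proof}

Lemma \ref{lem:sphere} also gives the following leading constants.

\begin{cor}\label{cor:const}
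As $E\to\infty$,
\[
d\geq(1-o(1))\cdot\begin{cases}
v/2&\text{if }v=o(E^{3/2}),\\
E^{3/2}&\text{if }E^{3/2}=o(v),\\
\sqrt{vE}&\text{if }E=o(v)\text{ and }v=o(E^3).
\end{cases}
\]
\end{cor}

\subsection{$\varepsilon$ close to $1/a$}

For very small $\eta$, the constant $1/2$ in Corollary \ref{cor:const} improves to $1-1/a$.

\begin{thm}\label{thm:persist}
Fix $a\geq2$ and let $v\to\infty$. If the inner products lie in $[-1/(a-1),\eta]$ and $\eta\leq v^{-1+o(1)}$, then $d\geq(1-1/a-o(1))v$. In particular,
\[
\sigma(v,a,\varepsilon)\geq\Bigl(1-\frac1a-o(1)\Bigr)v\qquad\text{whenever}\qquad\varepsilon\leq\frac1a+v^{-1+o(1)}.
\]
\end{thm}

For prime powers $a$ the constant is best possible, by the duals of mosaics of affine designs \cite[Example 3.10]{WB}.

\begin{proof}
Suppose that $1-d/v$ stays above a constant larger than $1/a$ along some sequence. We may assume $\eta\geq1/v$. By \eqref{eq:odd}, at most $2v/\ln v$ rows of $P$ have sum larger than $R=\eta v\ln v$. We delete these points and keep the notation. Now all row sums are at most $R=v^{o(1)}$.

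\textit{Step 1: the spectrum of $P$.} For a nonnegative vector $z$, the inequality $z^TGz\geq0$ implies
\[
z^TPz\leq\norm z_2^2+\eta\norm z_1^2.
\]
Fix $k\geq0$ and a point $x$, and write $m_n=(P^n)_{xx}$. Take for $z$ the $x$-th column of $P^k+P^{k+1}$. Then $\norm z_1\leq2R^{k+1}$, and we obtain
\[
m_{2k+2}+m_{2k+3}\leq m_{2k}+m_{2k+1}+o(1).
\]
Since $m_0+m_1=1$, it follows for every fixed $n$, uniformly in $x$, that
\begin{equation}\label{eq:moments}
0\leq(P^n)_{xx}\leq1+o(1).
\end{equation}
Along a subsequence, the empirical eigenvalue distribution of $P$ therefore converges, weakly and with all moments, to a probability measure $\mu$ on $[-1,1]$. The squared Frobenius norm of $(I-G)-P$ is at most $\eta^2v^2=o(v)$. By the Hoffman--Wielandt inequality, the eigenvalue distribution of $I-G$ converges weakly to $\mu$ as well. This matrix has the eigenvalue $1$ at least $v-d$ times, so $\mu(\{1\})>1/a$. We will derive the opposite inequality.

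\textit{Step 2: excursions.} An \textit{excursion} from $x$ is a closed walk which meets $x$ only at its beginning and end. Its weight is the product of the entries of $P$ along its steps. Fix $L$, and let $W_x$ be the total weight of the excursions from $x$ of length at most $L$. Concatenating $k$ excursions and using \eqref{eq:moments} gives $W_x^k\leq kL+o(1)$ for every fixed $k$. Hence $W_x\leq1+o(1)$, uniformly in $x$.

Order the points according to independent uniform labels from $[0,1]$. Let $W_x'$ be the part of $W_x$ which comes from excursions whose interior points all precede $x$. Put $\kappa=1/(2a)$ and $\theta=\kappa^3/16$. We claim that for large $v$,
\begin{equation}\label{eq:claim}
\Pr(W_x'>1-\theta/2)\leq1/a.
\end{equation}
We may assume $W_x\geq3/4$, and it suffices to show that $W_x-W_x'\geq\theta$ with probability at least $1-1/a$. Call $y\neq x$ \textit{heavy} if the excursions through $y$ contribute at least $\theta$ to $W_x$. If there are $a-1$ heavy points, then with probability $1-1/a$ one of them comes after $x$, and we are done.

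Otherwise there are $h\leq a-2$ heavy points. The entries of $P$ are at most $\rho=1/(a-1)$ and its diagonal is zero. So the excursions with only heavy interior points have total weight at most
\[
\frac{h\rho^2}{1-(h-1)\rho}\leq\frac{a-2}{2(a-1)}<\frac12.
\]
Assign each remaining excursion to its first interior point which is not heavy. This gives weights $c_y<\theta$ with sum $U\geq1/4$. Let $Z$ be the sum of the $c_y$ over all $y$ after $x$, so that $W_x-W_x'\geq Z$. Given any label of $x$ which is at most $1-\kappa$, the variable $Z$ has mean at least $\kappa U$ and variance at most $\theta U$. By Chebyshev's inequality, $Z<\kappa U/2$ then has probability at most $4\theta/(\kappa^2U)\leq\kappa$. Altogether $Z\geq\kappa/8\geq\theta$ with probability at least $1-2\kappa$. This proves \eqref{eq:claim}.

\textit{Step 3: a determinant.} Let $F_x(\xi)$ be the generating function, by length, of the weights of the excursions from $x$ through earlier points. Let $P_{\leq x}$ and $P_{<x}$ be the principal submatrices on the points up to $x$, with and without $x$. By Cramer's rule,
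\[
\frac{\det(I-\xi P_{<x})}{\det(I-\xi P_{\leq x})}=\bigl((I-\xi P_{\leq x})^{-1}\bigr)_{xx}=\frac1{1-F_x(\xi)}.
\]
Multiplying over $x$ gives an identity of formal power series which is familiar from loop-erased random walks:
\[
\sum_{n\geq1}\frac{\xi^n}n\tr P^n=-\ln\det(I-\xi P)=\sum_x\ln\frac1{1-F_x(\xi)}.
\]
All coefficients are nonnegative, and those of degree at most $L$ involve only excursions of length at most $L$. For fixed $0<\xi<1$ and large $v$, we thus have
\[
\sum_{n=1}^L\frac{\xi^n}n\tr P^n\leq\sum_x\ln\frac1{1-\xi W_x'}.
\]
Divide by $v$ and take expectations, using \eqref{eq:claim} and $W_x'\leq1+o(1)$. Let first $v$ and then $L$ tend to infinity. The result is
\[
\int\ln\frac1{1-\xi\lambda}\,d\mu(\lambda)\leq\frac1a\ln\frac1{1-\xi}+\ln\frac2\theta.
\]
The integral is at least $\mu(\{1\})\ln\frac1{1-\xi}-\ln2$. Letting $\xi\to1$ yields $\mu(\{1\})\leq1/a$, a contradiction.
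\end{proof}

\section{Constructions of $\varepsilon$-ACFU hash functions}\label{sect:constr}

\subsection{Hashing with an elliptic quadric}

We first hash into an auxiliary group whose size is a free parameter. Identify $\F_q^2$ with $\F_{q^2}$, and let $N:\F_q^2\to\F_q$ be the norm. It is a quadratic form with nondegenerate polar form, and it takes the value $0$ once and every other value $q+1$ times. Let $\pi:\F_q\to\mc W$ be an additive surjection onto a group of order $\tau\geq2$. For $x=(c,l,\beta)\in\F_q\times\F_q^2\times\mc W$, define
\begin{equation}\label{eq:outer}
y_x(z)=\pi\bigl(cN(z)+l\cdot z\bigr)+\beta\qquad(z\in\F_q^2).
\end{equation}
There are $q^3\tau$ points $x$. For $\tau=q$ these functions form the punctured ovoid code, and for $\tau=2$ an extended Kasami code. The intermediate values of $\tau$ are what covers the range $E^2\leq v\leq E^3$.

\begin{lem}\label{lem:outer}
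For $x\neq x'$, the number $M$ of $z$ with $y_x(z)=y_{x'}(z)$ satisfies $\tau M-q^2\leq q$.
\end{lem}

\begin{proof}
Let $x-x'=(c,l,\beta)$. If $c\neq0$, then $cN(z)+l\cdot z=cN(z-z_0)+c_0$ for suitable $z_0,c_0$. This function takes each of the $q/\tau$ values in $\pi^{-1}(-\beta)$ at most $q+1$ times. If $c=0$ and $l\neq0$, then $M=q^2/\tau$. If $c=0$ and $l=0$, then $M=0$.
\end{proof}

\subsection{Arbitrary $a$}\label{sect:arbitrary}

Let $\mc A=\Z_a$ and fix a prime $p\geq7$ with $p\equiv1\pmod a$. On the multiplicative group of each finite field of characteristic $p$, choose a homomorphism onto $\Z_a$; we denote all of them by $\psi$. For $1\leq k<a$, the character $\Psi_k(u)=\exp(2\pi ik\psi(u)/a)$ is nontrivial.

We want to reduce a value $y\in\F_\tau$ to $\Z_a$ by $y\mapsto\psi(y-r)$, where $r$ is part of the seed. This is the classical cyclotomic construction of generalized conference matrices, and it leaves the entry $y=r$ undefined. Filling that entry in a way which depends only on the seed would add a term of order $\tau^{-2}$ to $\varepsilon$, whereas we can afford only $1/(q\tau)$. We therefore let it depend on an additional input $\zeta$. For a power $\tau$ of $p$, $y,r\in\F_\tau$ and $\zeta,\gamma\in\Z_a$, put
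\[
\varphi(y,\zeta;r,\gamma)=\begin{cases}\psi(y-r)&\text{if }y\neq r,\\ \zeta+\gamma&\text{if }y=r.\end{cases}
\]

\begin{lem}\label{lem:inner}
The number of pairs $(r,\gamma)$ with $\varphi(y,\zeta;r,\gamma)=\varphi(y',\zeta';r,\gamma)$ equals
\[
\tau+(a-1)\bigl(\tau[y=y']-1\bigr)+[y=y']\bigl(a[\zeta=\zeta']-1\bigr).
\]
\end{lem}

\begin{proof}
If $y=y'$, the number is $a(\tau-1)+a[\zeta=\zeta']$, as claimed. Let $y\neq y'$. As $r$ runs through $\F_\tau\setminus\{y,y'\}$, the ratio $(y-r)/(y'-r)$ runs through $\F_\tau\setminus\{0,1\}$. It lies in the kernel of $\psi$ exactly $(\tau-1)/a-1$ times, which accounts for $\tau-1-a$ pairs. Each of $r=y$ and $r=y'$ gives one more pair. The total is $\tau-(a-1)$.
\end{proof}

\begin{thm}\label{thm:general}
Let $p\leq\tau\leq q$ be powers of $p$. There is an AU hash function with $a$ values, $q^3\tau$ points, $aq^2\tau$ seeds and $\eta=122/(q\tau)$.
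\end{thm}

\begin{proof}
Use \eqref{eq:outer} with $\mc W=\F_\tau$. Since $q$ is odd, we can choose coordinates with $N(z)=z_1^2-\omega z_2^2$ for a nonsquare $\omega$. Since $q\geq7$, we have $(q^5-q)/5\geq q^4$. So we can assign distinct monic irreducible polynomials $P_x$ of degree $5$ over $\F_q$ to the points. Put
\[
\zeta_x(z)=\psi(P_x(z_1))+\psi(P_x(z_2)),\qquad
g(x;z,r,\gamma)=\varphi\bigl(y_x(z),\zeta_x(z);r,\gamma\bigr).
\]
By Lemma \ref{lem:inner}, distinct points $x,x'$ collide for exactly
\[
q^2\tau+(a-1)(\tau M-q^2)+\Delta
\]
seeds, where $M$ is as in Lemma \ref{lem:outer} and
\[
\Delta=\sum_z[y_x(z)=y_{x'}(z)]\bigl(a[\zeta_x(z)=\zeta_{x'}(z)]-1\bigr).
\]
Expand both factors in characters. With $\chi$ running through the additive characters of $\F_\tau$,
\[
\Delta=\frac1\tau\sum_\chi\sum_{k=1}^{a-1}\sum_{z_1,z_2}\chi\bigl(y_x(z)-y_{x'}(z)\bigr)\,
\Psi_k\Bigl(\frac{P_x(z_1)}{P_{x'}(z_1)}\Bigr)\Psi_k\Bigl(\frac{P_x(z_2)}{P_{x'}(z_2)}\Bigr).
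\]
If $x-x'=(c,l,\beta)$, then
\[
\chi\bigl(y_x(z)-y_{x'}(z)\bigr)=\chi(\beta)\cdot(\chi\circ\pi)(cz_1^2+l_1z_1)\cdot(\chi\circ\pi)(-c\omega z_2^2+l_2z_2).
\]
Hence the sum over $z_1,z_2$ is $\chi(\beta)$ times a product of two sums of the type in Lemma \ref{lem:Weil}, each of modulus at most $11\sqrt q$. It follows that $\abs\Delta\leq121(a-1)q$. By Lemma \ref{lem:outer}, there are at most $q^2\tau+122(a-1)q$ collisions. Dividing by $aq^2\tau$ gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
We show that $C_a=a^2(12p)^3$ works. In each case we construct an AU hash function and apply Lemma \ref{lem:ext}.

\textit{The case $v\leq E^{3/2}$.} Let $\tau$ be the least power of $p$ with $\tau\geq v$. By Lemma \ref{lem:inner}, the function $\varphi(y,0;r,\gamma)$ on the point set $\F_\tau$ is AU with $\eta=-1/\tau$. Thus $\sigma\leq a^2\tau\leq a^2pv$.

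\textit{The case $E^{3/2}\leq v\leq E^3$.} Put $V=\max\{v,E^2\}$, so that $\Phi(v,E)=\sqrt{VE}$. Let $q$ and $\tau$ be the least powers of $p$ with
\[
q\geq12\sqrt{V/E},\qquad\tau\geq12\sqrt{E^3/V}.
\]
Since $E^2\leq V\leq E^3$, we have $p\leq\tau\leq q$. Also $q^3\tau\geq v$ and $q\tau\geq144E$. Theorem \ref{thm:general} gives $\sigma\leq a^2q^2\tau\leq a^2(12p)^3\sqrt{VE}$.

\textit{The case $v>E^3$.} Here $t\geq3/4$ because $v\geq3$, and two standard constructions suffice. The first uses characters, in the spirit of \cite{AGHP}. Let $D=\lceil t\rceil+1\leq4t$, and let $q$ be the least power of $p$ with $q\geq(3DE)^2$. The points are the monic irreducible polynomials $P$ of degree $D$ over $\F_q$. There are at least $q^{D-1}\geq(2E)^t=v$ of them. Put $g(P,z)=\psi(P(z))$ for $z\in\F_q$. By Lemma \ref{lem:Weil}, the number of collisions of $P\neq P'$ is
\[
\frac qa+\frac1a\sum_{k=1}^{a-1}\sum_z\Psi_k\Bigl(\frac{P(z)}{P'(z)}\Bigr)\leq\frac qa+\Bigl(1-\frac1a\Bigr)3D\sqrt q\leq\varepsilon q.
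\]
Thus $\sigma\leq aq\leq144ap\,t^2E^2$.

The second is a uniformly random function with $n=\lceil8(E^2/a+E)\ln v\rceil$ seeds. By Bernstein's inequality, a given pair of points collides more than $\varepsilon n$ times with probability at most $\exp\bigl(-n\eta^2/(4/a+4\eta)\bigr)\leq v^{-2}$. So an $\varepsilon$-AU hash function with $n$ seeds exists, and
\begin{equation}\label{eq:random}
\sigma\leq9(E^2+aE)\ln v\leq18a\,tE^2\ln(2E).
\end{equation}
This completes the proof.
\end{proof}

\begin{rem}
The order of $\sigma$ is also $v$ at $\varepsilon=1/a$, and in nearly all of the feasible range $\eta\geq-1/(v-1)$ below it. Indeed, fix $a$ and $0<\kappa<1$. For large $v$ there is a prime $\tau\equiv1\pmod a$ between $v$ and $v/(1-\kappa)$. The first case above, with $p=\tau$, then gives $\sigma\leq a^2v/(1-\kappa)$ for all $\eta\geq-(1-\kappa)/v$.

Conversely, if $\varepsilon<1/a$, the numerator in \eqref{eq:ip} is a negative multiple of $a$. So $\norm{\sum_xu_x}^2\geq0$ implies $\sigma\geq a(v-1)/(a-1)$. In \cite[Corollary 3.8]{WB}, this bound was obtained for the smallest feasible $\varepsilon$ only.
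\end{rem}

\subsection{Prime power $a$}

If $\mc A$ is a field, the reduction to $\mc A$ can be made without loss.

\begin{thm}\label{thm:pp}
Let $a$ be a prime power and let $a\leq\tau\leq q$ be powers of $a$. There are AU hash functions with $a$ values and each of the following sets of parameters:
\begin{enumerate}
\item $v=q^3\tau$, \ $E=q(\tau-1)$, \ $(a-1)\abs{\mc H}=q^2(\tau-1)$;
\item $v=2q^4$, \ $E=q(q^2-1)$, \ $(a-1)\abs{\mc H}=q^2(q^2-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts, $\mc T$ contains one nonzero vector from each one-dimensional subspace of a vector space over $\F_a$, and $T=\abs{\mc T}$. A nonzero linear form vanishes on exactly $(T-1)/a$ elements of $\mc T$. There will be $q^2T$ seeds, and we show that two points collide at most $(q^2T+q)/a$ times. This means $E=(a-1)qT$, as required.

(1) Use \eqref{eq:outer} with $\mc W=\F_a^k$, where $\tau=a^k$. Take $\mc T\subset\F_a^k$, so that $(a-1)T=\tau-1$, and put $g(x;z,h)=h\cdot y_x(z)$ for $h\in\mc T$. This is concatenation with a simplex code. By Lemma \ref{lem:outer}, the number of collisions is
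\[
MT+(q^2-M)\frac{T-1}a=\frac{q^2T+\tau M-q^2}a\leq\frac{q^2T+q}a.
\]

(2) Take $\mc T\subset\F_{q^2}$, so that $(a-1)T=q^2-1$. Let $\Omega:\F_{q^2}\to\F_a$ be the norm $N$ followed by the trace from $\F_q$ to $\F_a$. This is a quadratic form over $\F_a$ with nondegenerate polar form $B(z,w)=\Omega(z+w)-\Omega(z)-\Omega(w)$. From the value distribution of $N$,
\begin{equation}\label{eq:elliptic}
\abs{\Omega^{-1}(c)}=\frac{q^2+q}a-q[c=0]\qquad(c\in\F_a).
\end{equation}
The point set is $\{1,2\}\times\F_{q^2}\times\F_{q^2}$. For a seed $(z,h)\in\F_{q^2}\times\mc T$, put
\begin{align*}
g(1,u,w;z,h)&=B(z,u)-\Omega(u)+B(h,w),\\
g(2,u,w;z,h)&=\Omega(z+hu)+B(h,w).
\end{align*}
Consider first distinct points $(i,u,w)$ and $(i,u',w')$. If $u\neq u'$, then for every $h$ the difference of their values is a nonconstant affine function of $z$. So there are $q^2T/a$ collisions. If $u=u'$, the difference is $B(h,w-w')$, and there are $q^2(T-1)/a$ collisions.

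For points of different types,
\[
g(2,u',w';z,h)-g(1,u,w;z,h)=\Omega(z+hu'-u)+\ell(h),
\]
where $\ell(h)=B(hu',u)+B(h,w'-w)$. The form $\ell$ is $\F_a$-linear, so it vanishes on at least $(T-1)/a$ elements of $\mc T$. By \eqref{eq:elliptic}, the number of collisions is at most
\[
T\,\frac{q^2+q}a-q\,\frac{T-1}a=\frac{q^2T+q}a.\qedhere
\]
\end{proof}

With $d=(a-1)\abs{\mc H}$, these functions attain all three bounds of Corollary \ref{cor:const}. Part (2) attains the first as $q\to\infty$. Part (1) attains the third as $\tau\to\infty$. For $\tau=q$ it attains the second, and it still does so on any subset of $v$ points with $q^3=o(v)$. The seed extensions are therefore ACFU hash functions within a factor $a/(a-1)+o(1)$ of the optimum. They are asymptotically optimal if in addition $a\to\infty$.

The seed extension in part (2) has about $av/(2a-2)$ seeds, which is less than $(1-1/a)v$ if $a\geq4$. For these $a$, Theorem \ref{thm:persist} cannot be extended to $\eta$ of order $v^{-3/4}$.

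\subsection{Comparison with bounds for codes}

Let $K_a(n,j)$ be the largest size of an $a$-ary code of length $n$ and distance at least $(1-1/a)(n-j)$.

\begin{cor}\label{cor:codes}
Fix $a\geq2$, and let $p$ be as in Section \ref{sect:arbitrary}.
\begin{enumerate}
\item If $n/a$ is a power of $p$ and $122ap\,n^{1/3}\leq j\leq\sqrt{n/(4a)}$, then
\[
\frac{nj}{122a^2p}\leq K_a(n,j)\leq16a^2nj.
\]
\item If $j\leq n^{o(1)}$, then $K_a(n,j)\leq(1+o(1))an$.
\item Let $a,\tau,q$ be as in Theorem \ref{thm:pp} and $j=q/(a-1)$. Then
\begin{align*}
K_a(n,j)&=(1+o(1))(a-1)^2nj&&\text{for }n=q^2(\tau-1)/(a-1),\ \tau\to\infty,\\
K_a(n,j)&=(2+o(1))(a-1)n&&\text{for }n=q^2(q^2-1)/(a-1),\ q\to\infty.
\end{align*}
\end{enumerate}
\end{cor}

\begin{proof}
Here $d=(a-1)n$ and $E=n/j$. In (1) we have $d<E^2/4$, so \eqref{eq:quarter} shows that a code has at most $\max\{E,16d^2/E\}$ words. For the lower bound, let $q$ be the largest power of $p$ with $122aq\leq j$, and put $\tau=n/(aq^2)$. The assumptions give $p\leq\tau\leq q$, and Theorem \ref{thm:general} provides $nq/a$ words.

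The lower bounds in (3) are Theorem \ref{thm:pp}. Suppose that an upper bound in (2) or (3) failed by a factor $1+c$ with fixed $c>0$. Then a subcode of that size would contradict Theorem \ref{thm:persist} or Corollary \ref{cor:const}, respectively.
\end{proof}

The case $\tau=q$ of (3) is the scale treated by Sidel'nikov \cite{Sid} and by Lin and Niu \cite{LN}, and we claim no novelty for it. The last formula shows that Balla's bound is attained for every prime power $a$, already for $j$ of order $n^{1/4}$. Generalized Hadamard matrices give only $an$ words. By (2), the leading constant for prime powers $a\geq3$ thus changes within the range in which $K_a(n,j)$ is linear in $n$.

\section{Consequence for privacy amplification}

If the source has conditional R\'enyi 2-entropy at least $H$, the security bound of \cite[Theorem 5.1]{WB} is $2((1-\varepsilon)a2^{-H}+\delta)^{1/2}$, where $\delta=a\varepsilon-1$. Prescribe $0<\delta<1$, so that $E=(a-1)/\delta$, and assume that the input is long enough to have $v>E^3$. Since $a\leq2E$, Theorem \ref{thm:main} and the first inequality in \eqref{eq:random} give
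\[
2\log_2\frac{a-1}\delta-9\leq\log_2\sigma\leq2\log_2\frac{a-1}\delta+\log_2\ln v+5
\]
for every key size $a$. Hence the term $\delta$ costs $2\log_2(1/\delta)$ bits of seed. The bounds \eqref{eq:WB} account for only $\log_2(1/\delta)$ of these.

\section{Open questions}

For $v>E^3$, Theorem \ref{thm:main} leaves the factor $\min\{t,\ln(2E)\}$. When $a=2$, $E$ is fixed and $v\to\infty$, this is the well-known gap between the Gilbert--Varshamov and the linear programming bound for binary codes of relative distance close to $1/2$.

For $v\leq E^3$, our upper bound depends on $a$. \textit{Is the larger of $\Phi(v,E)$ and the bounds \eqref{eq:WB} within an absolute constant of $\sigma$?} Theorem \ref{thm:pp} confirms this for its own parameters, but it does not reach the range $E^3/a^2\ll v\ll E^3$.

Finally, it would be interesting to locate the change of the leading constant between $\eta=v^{-1+o(1)}$ and $\eta=v^{-3/4}$, and to know whether ACFU hash functions can avoid the factor $a/(a-1)$ which is lost in the seed extension.

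\end{document}
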